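\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\Om}{\Omega}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tU}{\widetilde U}
\newcommand{\tu}{\widetilde u}
\newcommand{\tr}{\widetilde\rho}
\newcommand{\bU}{\overline U}
\newcommand{\bu}{\overline u}
\newcommand{\br}{\overline\rho}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}

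\title[Navier--Stokes equations in pipe junctions]{Asymptotic behavior toward viscous shocks and rarefactions for barotropic Navier--Stokes equations in pipe junctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the barotropic Navier--Stokes equations in a two- or three-dimensional domain made of a bounded junction of arbitrary smooth shape and finitely many semi-infinite pipes. The gas slips along the walls and may adhere to obstacles inside the junction. For any far-field states near rest, we prove that solutions starting $H^2$-close to these states exist globally and converge uniformly to a stationary flow through the junction, superposed with one outgoing wave in each pipe: a shifted viscous shock or a rarefaction. We also follow a weak viscous shock, sent toward the junction from any distance, through the collision, and identify the reflected and transmitted waves. In three dimensions the pipes are assumed not to be round, unless the flow has a mirror symmetry. Earlier stability theorems for Navier--Stokes shocks concern flat geometries, where the asymptotic state is planar. The proof combines $a$-contraction with shifts and a local energy estimate at the junction.
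\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $d\in\{2,3\}$. A viscous barotropic gas in a domain $\Om\subset\R^d$ is governed by
\begin{equation}\label{NS}
\begin{aligned}
&\rho_t+\dv(\rho u)=0,\qquad t>0,\quad x\in\Om,\\
&\rho(u_t+u\cdot\na u)+\na p(\rho)=Lu:=\dv S(\na u),
\end{aligned}
\end{equation}
where $S(\na u)=\mu(\na u+\na u^T)+\lambda(\dv u)I$, with $\mu>0$ and $2\mu+d\lambda>0$. We put $\nu=2\mu+\lambda$ and $U=(\rho,u)$. The pressure is $p(\rho)=\rho^\gamma/\gamma$ with $\gamma>1$, the units being chosen so that the rest state $O=(1,0)$ has sound speed one.

The domain is a \emph{junction of $N\ge1$ pipes}. It is connected, has smooth boundary, and is the union of a bounded set $\Om_0$ and of outlets $\Om_1,\dots,\Om_N$ with disjoint closures. In suitable orthonormal coordinates $(s,x')$,
\[
\Om_j=(0,\infty)\times\Sigma_j,\qquad [0,\infty)\times\Sigma_j\subset\Om,\qquad [0,\infty)\times\pa\Sigma_j\subset\pa\Om,
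\]
where $\Sigma_j\subset\R^{d-1}$ is a smooth bounded domain of measure $A_j$. We write $e_j$ for the direction of increasing $s$, and set $s=0$ on $\Om_0=\Om\setminus\bigcup_j\Om_j$. Let $\Gamma$ be a union, possibly empty, of bounded components of $\pa\Om$; these are the obstacles. With $n$ the outer normal, we impose
\begin{equation}\label{BC}
u=0\ \text{ on }\Gamma,\qquad u\cdot n=0,\quad (S(\na u)n)_{\rm tan}=0\ \text{ on }\pa\Om\setminus\Gamma .
\end{equation}
Throughout the paper we assume:
\begin{itemize}
\item[(G1)] if $d=3$, no $\Sigma_j$ is a disc or an annulus between concentric circles;
\item[(G2)] $\Om$ is not a straight cylinder $\R\times\Sigma_1$.
\end{itemize}
Examples are a tube with a closed end of any shape, a bend, a change of cross-section, a tube containing a body, and a branching.

In $\Om_j$ we identify a planar state $(\rho,u)$, where $u$ is a scalar, with $(\rho,ue_j)$. Fix a smooth nondecreasing function $\chi$ with $\chi(s)=0$ for $s\le\frac14$ and $\chi(s)=1$ for $s\ge\frac34$. Let $\chi_j=\chi(s)$ in $\Om_j$ and $\chi_j=0$ elsewhere. We study two problems.\\

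\noindent$\bullet$ (Riemann problem at a junction): A state $U_j^+=(\rho_j^+,u_j^+)$ is prescribed at the far end of each pipe, and the initial datum is a perturbation of
\[
U_\infty:=O+\sum_{j=1}^N\chi_j(U_j^+-O).
\]
One expects an outgoing wave in each pipe, joining an unknown state $U_j^*=(\rho_j^*,u_j^*)$ on the side of the junction to $U_j^+$. Such a wave exists when
\begin{equation}\label{curve}
u_j^*-u_j^+=
\begin{cases}
\sqrt{\big(p(\rho_j^*)-p(\rho_j^+)\big)\big(1/\rho_j^+-1/\rho_j^*\big)},&\rho_j^*>\rho_j^+\quad\text{(2-shock)},\\[1mm]
\displaystyle\int_{\rho_j^+}^{\rho_j^*}\frac{\sqrt{p'(z)}}{z}\,dz,&\rho_j^*\le\rho_j^+\quad\text{(2-rarefaction)}.
\end{cases}
\end{equation}
We denote the centered rarefaction by $U_j^R(s/t)$. A Lax shock of speed $\sigma$ with left state $U^*$ and right state $U^+$ has a viscous profile $\tU=(\tr,\tu)(s-\sigma t)$, determined by
\begin{equation}\label{profile}
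\begin{aligned}
&\big(\tr(\tu-\sigma)\big)'=0,\qquad \tr(\tu-\sigma)\tu'+p(\tr)'=\nu\tu'',\\
&\tU(-\infty)=U^*,\qquad \tU(+\infty)=U^+,\qquad \tu(0)=\tfrac12(u^*+u^+).
\end{aligned}
\end{equation}
There are $2N$ unknowns in the $N$ equations \eqref{curve}. The missing relations have to come from the multi-dimensional flow in the junction. Our first aim is to find them and to prove that the resulting pattern attracts the solution.\\

\noindent$\bullet$ (Incident shock problem): The gas is at rest, and a shock runs down the first pipe toward the junction. For $\beta>0$ let
\begin{equation}\label{incident}
U_1^+=\Big(1+\beta,\,-\sqrt{\big(p(1+\beta)-p(1)\big)\tfrac{\beta}{1+\beta}}\,\Big),\qquad U_j^+=O\quad(j\ge2).
\end{equation}
Then $O$ and $U_1^+$ are the left and right states of a 1-shock of negative speed. Let $\tU^{\rm in}$ be its profile, and put
\[
U^{\rm in}_\ell:=O+\chi_1\big(\tU^{\rm in}(s-\ell)-O\big),\qquad \ell\ge1 .
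\]
Our second aim is to describe, for all times and uniformly in $\ell$, the solutions that start near $U^{\rm in}_\ell$.

\subsection{Literature review}
On the line, the stability of viscous shocks goes back to Matsumura and Nishihara \cite{MN85} and Goodman \cite{G86}, and that of rarefactions to \cite{MN86}. The superposition of the two was treated by Kang, Vasseur and Wang \cite{KVW}, using the $a$-contraction method of \cite{KV16,KV21}. Planar shocks with periodic transverse variables were studied by Wang and Wang \cite{WW}; see Meng \cite{Meng} for composite waves of general viscous systems, and \cite{HX,whole} for the whole space.

In the presence of a boundary, Matsumura and Mei \cite{MM} proved the stability of a shock leaving an impermeable wall on the half-line. Huang, Kang, Kim and Lee \cite{HKKL} adapted $a$-contraction to the half-line, and composite waves for the inflow problem followed in \cite{HKKKO,HKLO}. The multi-dimensional results closest to ours are those of Chang, Liu and Xu \cite{CLX}, for a wall with Navier conditions, and of Kang, Kim and Lee \cite{KKL}, for the outflow problem. In both, the boundary is flat and parallel to the front, the shock moves away from it, and the limit is planar. Suzuki and Zhang \cite{SZ} allow a curved outflow boundary, but their asymptotic state is stationary and contains no shock.

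Junctions have mostly been studied through the one-dimensional Euler equations on a graph \cite{BCGHP}. There the missing relations are postulated, and several inequivalent ones are in use: equal pressure \cite{BHK}, equal dynamic pressure \cite{CG06}, conditions of kinetic origin \cite{HHW}, and a flux proportional to the density jump \cite{BNR}. Colombo and Garavello \cite{CG09} compare several choices, in particular for a shock hitting a change of cross-section, and stress that the phenomenon is intrinsically multi-dimensional. To our knowledge, the large-time behavior of \eqref{NS} has remained open for both problems above, even for a single tube with a bend or an obstacle.

\subsection{Main results}
We first describe the stationary flows. Let $\mathsf A=\operatorname{diag}(A_1,\dots,A_N)$.

\begin{proposition}[Stationary flows]\label{prop:steady}
There are $\alpha_0\in(0,1]$ and $r_0,C>0$ with the following property. For each $r\in\R^N$ with $|r|\le r_0$, there are a stationary solution $U^r$ of \eqref{NS}--\eqref{BC} and states $U_j^*=(\rho_j^*(r),u_j^*(r))$ such that $p(\rho_j^*)=p(1)+r_j$ and
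\begin{equation}\label{steadybound}
\sum_{k=0}^4\Big\|e^{\alpha_0s}\,\na^k\Big(U^r-O-\sum_j\chi_j(U_j^*-O)\Big)\Big\|_{L^2(\Om)}\le C|r| .
\end{equation}
Moreover, there is a symmetric nonnegative matrix $\mathsf C$, with kernel spanned by $(1,\dots,1)$, such that
\begin{equation}\label{ohm}
\big|\mathsf A\big(u^*(r)-u^*(r')\big)+\mathsf C(r-r')\big|\le C(|r|+|r'|)\,|r-r'| .
\end{equation}
\end{proposition}

Suppose $\max_j|U_j^+-O|\le\delta_0$, and insert $U_j^*=U_j^*(r)$ into \eqref{curve}. By \eqref{ohm}, we obtain
\begin{equation}\label{RP}
(\mathsf A+\mathsf C)r=\mathsf A\,(\rho_j^+-1-u_j^+)_{j=1}^N+O\big((|r|+\delta_0)^2\big),
\end{equation}
where the remainder has Lipschitz constant $O(r_0+\delta_0)$ in $r$. The matrix $\mathsf A+\mathsf C$ is positive definite. Hence, for small $r_0$ and $\delta_0$, the contraction principle gives a unique solution with $|r|\le r_0$, and it satisfies $|r|\le C\delta_0$. Let $\cS$ be the set of those $j$ for which \eqref{curve} is a shock, with speed $\sigma_j$ and profile $\tU_j$. Let $\cR$ be the set of the other indices.

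\begin{theorem}[Riemann problem at a junction]\label{thm:riemann}
There are $\delta_0,\e_0>0$ such that the following is true. Let $\max_j|U_j^+-O|\le\delta_0$, and let $U_0=(\rho_0,u_0)$ satisfy \eqref{BC} and
\[
\|U_0-U_\infty\|_{H^2(\Om)}\le\e_0 .
\]
Then \eqref{NS}--\eqref{BC} has a unique global solution with $U(0)=U_0$ such that, for every $T>0$,
\begin{equation}\label{class}
U-U_0\in C([0,T];H^2),\qquad \na u\in L^2(0,T;H^2),\qquad u_t\in L^2(0,T;H^1).
\end{equation}
With $r$ the solution of \eqref{RP}, there are $C^1$ shifts $X_j$, $j\in\cS$, such that $\dot X_j(t)\to0$ as $t\to\infty$ and
\begin{equation}\label{limit}
\lim_{t\to\infty}\ \sup_{\Om}\Big|U-U^r-\sum_{j\in\cS}\chi_j\big(\tU_j(s-\sigma_jt-X_j(t))-U_j^*\big)-\sum_{j\in\cR}\chi_j\big(U_j^R(s/t)-U_j^*\big)\Big|=0 .
\end{equation}
\end{theorem}

\begin{theorem}[Incident shock problem]\label{thm:incident}
There are $\beta_0,\e_0',c,C>0$ such that the following is true for all $0<\beta\le\beta_0$ and all $\ell\ge1$. Let $U_0$ satisfy \eqref{BC} and $\|U_0-U^{\rm in}_\ell\|_{H^2}\le\e_0'$. Then there is a unique global solution in the class \eqref{class}, and:
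\begin{enumerate}
\item There are $T_*\ge0$ and $\xi\in C^1([0,T_*])$ with $\xi(0)=\ell$, $\xi(T_*)=1$, $\dot\xi\le-\frac12$, and
\[
\|U(t)-U^{\rm in}_{\xi(t)}\|_{H^2}\le C\|U_0-U^{\rm in}_\ell\|_{H^2}+C\beta^{1/4}e^{-c\beta\xi(t)},\qquad 0\le t\le T_* .
\]
\item The convergence \eqref{limit} holds for the states \eqref{incident}, with $\dot X_j(t)\to0$.
\item If $N=2$, write $\mathsf C=\mathsf R^{-1}\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$, where $\mathsf R>0$. The pressure jumps $p(\rho_j^*)-p(\rho_j^+)$ across the reflected wave $(j=1)$ and the transmitted wave $(j=2)$ are, respectively,
\begin{equation}\label{coeff}
\frac{\mathsf R+A_2^{-1}-A_1^{-1}}{\mathsf R+A_1^{-1}+A_2^{-1}}\,\beta+O(\beta^2),\qquad
\frac{2A_2^{-1}}{\mathsf R+A_1^{-1}+A_2^{-1}}\,\beta+O(\beta^2).
\end{equation}
In particular, the transmitted wave is a shock. The reflected wave is a shock if $\mathsf R+A_2^{-1}>A_1^{-1}$, and a rarefaction if $\mathsf R+A_2^{-1}<A_1^{-1}$.
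\end{enumerate}
\end{theorem}

\begin{remark}
No relation among the strengths of the $N$ waves is required, and there is no zero-mass or integrability condition on the perturbation. Unlike in \cite{MM,HKKL,KKL}, the shocks are not placed far from the boundary at the initial time.
\end{remark}

\begin{remark}
The relation selected at large times is $u_j^*=u_j^*(r)$. To first order it is the resistive law $\mathsf Au^*=-\mathsf Cr$, where $\mathsf C$ is computed from a Stokes problem in $\Om$; see \eqref{defC}. For $N=2$ this has the form postulated in \cite{BNR}. The thresholds $\delta_0,\e_0$ depend on $\Om$ and on the viscosities, so the theorems concern laminar flow in the junction.
\end{remark}

\begin{remark}
Condition (G1) excludes rigid swirl, which a round pipe with slip walls does not damp. It is used only in Lemma \ref{lem:korn}(1). Suppose that a reflection in a plane preserves $\Om$, $\Gamma$ and each $\Om_j$. A rotation about the axis of a pipe is odd under this reflection, so Lemma \ref{lem:korn}(1) holds for symmetric fields without (G1). Restricting all spaces to symmetric functions and fields, one obtains the same results for round pipes and symmetric data.
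\end{remark}

\subsection{Main ideas for the proof}
We compare $U$ with a superposition $\bU$ of $U^r$ and the planar waves, using the relative entropy of Dafermos and DiPerna \cite{Da,Di}. Each shock carries a weight and a shift, as in \cite{KV21,KVW}. Following \cite{HKKL}, we work in the physical variables, take a weight whose variation is the square root of the shock strength, and use the sharp Poincar\'e inequality on the part of the profile that lies in the pipe. The slip condition and Jensen's inequality provide the full one-dimensional dissipation for the cross-sectional mean of the velocity, whatever the cross-section is.

The junction causes two difficulties. First, $U^r$ produces quadratic terms without a sign near $\Om_0$. No boundary condition is imposed on the density, and viscosity does not control its local mean. We control this mean by a multiplier of Morawetz type \cite{Mo}, namely the product of the relative density perturbation and the axial velocity perturbation in one pipe. Its cubic terms are exact derivatives, up to transverse oscillations, which viscosity does control. The same estimate absorbs the interaction of a shock with the junction. This is why a shock may start at the mouth of its pipe, or be followed up to it.

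Second, the density must be estimated up to a curved boundary with two kinds of boundary conditions. We recast the tangential and normal estimates of Matsumura and Nishida \cite{MN83} as one G\r{a}rding inequality that involves only derivatives of the unknowns. It gives both the $H^2$-estimate and the stationary flows.

\subsection{Organization of the paper}
Section \ref{sec:2} collects the properties of the waves and the functional inequalities. Section \ref{sec:3} sets up the ansatz and states the a priori estimate, which is proved in Sections \ref{sec:4} and \ref{sec:5}. Section \ref{sec:6}, which depends only on Section \ref{sec:2}, proves Proposition \ref{prop:steady}. The appendices deduce the two theorems.

\section{Preliminaries}\label{sec:2}

The constants $c,C>0$ depend only on $\Om,\Gamma,\mu,\lambda,\gamma$. We write $\|\cdot\|$ for the norm of $L^2(\Om)$, and put $\Lambda=\frac{\gamma+1}{2}$.

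\subsection{Viscous shock and rarefaction waves}
In this subsection $U^*$ and $U^+$ are within distance $C\delta$ of $O$, where $\delta$ is small, and $\hat\delta=|u^*-u^+|$.

\begin{lemma}\label{lem:shock}
Let $(U^*,U^+,\sigma)$ be a Lax shock. Put $\kappa=1$ for a 2-shock and $\kappa=-1$ for a 1-shock. Then \eqref{profile} has a unique solution, and $y=(u^*-\tu)/\hat\delta$ increases from $0$ to $1$, with $y(0)=\frac12$. Moreover,
\begin{gather}
\sigma-u^*=\kappa\sqrt{p'(\rho^*)}+O(\hat\delta),\qquad \tr'=(\kappa+O(\delta))\tu',\qquad \nu y'=(\Lambda+O(\delta))\,\hat\delta\,y(1-y),\label{shock1}\\
|\tU''|+|\tU'''|\le C\hat\delta|\tu'|,\qquad \min\{y(z),1-y(z)\}\le e^{-c\hat\delta|z|}.\label{shock2}
\end{gather}
\end{lemma}

\begin{proof}
The Rankine--Hugoniot conditions give $(\sigma-u^*)^2=\frac{\rho^+}{\rho^*}\frac{p(\rho^+)-p(\rho^*)}{\rho^+-\rho^*}$, and the Lax condition gives $u^*>u^+$. With $m=\rho^*(u^*-\sigma)$, the system \eqref{profile} reduces to
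\[
\tr=\frac m{\tu-\sigma},\qquad \nu\tu'=F(\tu):=m(\tu-u^*)+p(\tr)-p(\rho^*).
\]
The function $F$ vanishes at $u^*$ and $u^+$, and
\[
F''=\frac{\tr^2p''(\tr)+2\tr p'(\tr)}{(\tu-\sigma)^2}=2\Lambda+O(\delta).
\]
Thus $F=-(\Lambda+O(\delta))\hat\delta^2y(1-y)$ and $F'=O(\hat\delta)$. All the assertions follow from these formulas.
\end{proof}

For a 2-rarefaction we use the approximation of \cite{MN86}. Let $\varpi^*\le\varpi^+$ be the values of $u+\sqrt{p'(\rho)}$ at $U^*$ and $U^+$, and solve
\[
\varpi_t+\varpi\varpi_s=0,\qquad \varpi(0,s)=\varpi_0(s):=\tfrac12(\varpi^++\varpi^*)+\tfrac12(\varpi^+-\varpi^*)\tanh s .
\]
Let $\tU(t,s)$ be the point of the rarefaction curve at which $u+\sqrt{p'(\rho)}=\varpi(t,s)$. It solves the one-dimensional Euler equations.

\begin{lemma}\label{lem:rare}
We have $\sup_s|\tU(t,s)-U^R(s/t)|\to0$ as $t\to\infty$, and
\begin{gather*}
\sum_{k=1}^3|\pa_s^k\tU|\le C\tu_s,\qquad |\tU-U^*|+\tu_s\le C\hat\delta\min\{1,e^{2(s-t/2)}\},\\
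\|\tu_{ss}\|_{L^1(\R)}+\|\tu_{ss}\|_{H^1(\R)}+\|\tu_{sst}\|_{L^2(\R)}\le C\min\{\hat\delta,t^{-1}\}.
\end{gather*}
\end{lemma}

\begin{proof}
The function $\tu$ is affine and increasing in $\varpi$, and $\tr$ is smooth in $\varpi$. The convergence and the bounds $\|\pa_s^k\varpi\|_{L^q}\le C\min\{\hat\delta,t^{-1}\}$, for $k=2,3$ and $1\le q\le\infty$, are the classical ones; see \cite{MN86,KVW}. Along $s=s_0+t\varpi_0(s_0)$ we have $\varpi=\varpi_0(s_0)$ and $\varpi_s=\varpi_0'/(1+t\varpi_0')$. The pointwise bounds follow by differentiation, since $|\varpi_0''|+|\varpi_0'''|\le C\varpi_0'$ and $s_0\le s-t/2$.
\end{proof}

\subsection{Poincar\'e- and Korn-type inequalities}
The next inequality is due to Kang and Vasseur \cite[Lemma 2.9]{KV21}. We use it on an arbitrary interval, as in \cite[Lemma 2.3]{HKKL}.

\begin{lemma}\label{lem:poincare}
If $y_0<1$ and the right-hand side is finite, then
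\[
\int_{y_0}^1f^2\,dy-\frac1{1-y_0}\Big(\int_{y_0}^1f\,dy\Big)^2\le\frac12\int_{y_0}^1(y-y_0)(1-y)|f'|^2\,dy .
\]
\end{lemma}

We divide $\Om$ into \emph{cells}: the core $K=\{s<1\}$ and the pieces $(k,k+1)\times\Sigma_j$, $k\ge1$. They are bounded Lipschitz domains of finitely many shapes. For $|\alpha|\le2$ let
\[
\omega_\alpha=\exp\Big(\alpha s\sum_j\chi_j\Big),\qquad \|f\|_{k,\alpha}^2=\sum_{i\le k}\|\omega_\alpha\na^if\|^2 ,
\]
and denote the corresponding spaces by $H^k_\alpha$ and $L^2_\alpha$. The Sobolev and interpolation inequalities hold in these norms, by summation over the cells. For $\alpha>0$ we have Hardy's inequality
\begin{equation}\label{hardy}
\|f\|_{0,-\alpha}\le C_\alpha\big(\|f\|_{L^2(K)}+\|\na f\|_{0,-\alpha}\big).
\end{equation}

A field $w\in H^1_{\rm loc}(\overline\Om)$ is \emph{admissible} if $w\cdot n=0$ on $\pa\Om$ and $w=0$ on $\Gamma$. Let $\dot V_\alpha$ be the space of admissible fields with $\na w\in L^2_\alpha$, and let
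\[
B(w,\zeta)=\int_\Om S(\na w):\na\zeta .
\]
In $\Om_j$ we write $w=(w_1,w_\perp)$ with $w_1=w\cdot e_j$, and
\[
\av w(s)=\frac1{A_j}\int_{\Sigma_j}w_1\,dx',\qquad w^\circ=w-\av we_j .
\]

\begin{lemma}\label{lem:korn}
Let $w$ be admissible.
\begin{enumerate}
\item On the core and on every other cell $Q$,
\[
\|w\|_{H^1(K)}^2\le C\int_KS(\na w):\na w,\qquad \|w^\circ\|_{L^2(Q)}^2+\|\na w\|_{L^2(Q)}^2\le C\int_QS(\na w):\na w .
\]
\item For almost every $s>0$, $\ \int_{\Sigma_j}S(\na w):\na w\,dx'\ge\nu A_j|\pa_s\av w|^2$.
\item For every $f\in L^2(\Om)$ there is $\zeta\in\dot V_0$ with $\dv\zeta=f$ and $\|\na\zeta\|\le C\|f\|$.
\item Let $0\le\alpha\le1$, $w\in\dot V_\alpha$ and $g\in H^k_\alpha$. Suppose $B(w,\zeta)=\int g\cdot\zeta$ for all admissible $\zeta$ with bounded support. Then $w$ satisfies \eqref{BC}, and
\[
\|\na w\|_{k+1,\alpha}\le C_k\big(\|g\|_{k,\alpha}+\|\na w\|_{0,\alpha}\big).
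\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $S(\na w):\na w\ge c|\na w+\na w^T|^2$. By Korn's second inequality and compactness, the integral over a cell controls the squared $H^1$-distance of $w$ from the rigid motions satisfying the constraints on that cell.

Consider a rigid motion tangent to a piece of the wall of $\Om_j$. Its transverse part is $\zeta'(x')+sb'$, where $\zeta'$ is a rigid motion of $\R^{d-1}$ and $b'$ is constant. Both $b'$ and $\zeta'$ are tangent to $\pa\Sigma_j$, so their flows preserve $\Sigma_j$. By boundedness of $\Sigma_j$ and (G1), both vanish. The motion is therefore a multiple of $e_j$, which proves the estimate on $Q$. On $K$, a nonzero such motion would be a translation tangent to all of $\pa\Om$, contrary to (G2).

(2) Since $w_\perp\cdot n=0$, the mean $M$ of $\na w$ over $\Sigma_j$ satisfies $M_{11}=\operatorname{tr}M=\pa_s\av w$. The form $S(M):M=2\mu|M^{\rm sym}|^2+\lambda(\operatorname{tr}M)^2$ is convex. Apply Jensen's inequality.

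(3) Let $\zeta_1=A_j^{-1}e_j\int_0^s\int_{\Sigma_j}f$ in $\Om_j$, and $\zeta_1=0$ in $\Om_0$. For a suitable constant $k$ with $|k|\le C\|f\|$, the function $f-\dv(\zeta_1+k\chi_1e_1)$ has zero mean on every cell. On each cell it is the divergence of an $H_0^1$ field, with a uniform bound, by Bogovskii's theorem \cite[Section III.3]{Galdi}.

(4) We use the local $H^{k+2}$-estimate up to the boundary for the coercive problem defined by $B$; see \cite{ADN}. The two boundary conditions are posed on different components of $\pa\Om$. On a neighborhood of $K$, apply the estimate to $w$. On a neighborhood of any other cell, apply it to $w$ minus a suitable multiple of $e_j$, which solves the homogeneous problem there. By (1), the lower-order term is bounded by the local $L^2$-norm of $\na w$. Sum with the weights.
\end{proof}

\subsection{A G\r{a}rding inequality for the density}
Extend $n$ to $\overline\Om$ as $-\na\operatorname{dist}(\cdot,\pa\Om)$, multiplied by a cutoff function of this distance supported in a thin collar. Let $Z_1,\dots,Z_d$ be the columns of $I-n\otimes n$. These fields are tangent to $\pa\Om$ and independent of $s$ for $s\ge1$. For $m\in\{2,4\}$ and $0\le\alpha\le1$, define
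\[
\cN_{m,\alpha}(\phi,\psi)=\sum_P\int_\Om\omega_\alpha^2\,P\phi\,P\psi ,
\]
where $P$ runs over $\Delta^{m/2}$ and all products $Z_{i_1}\cdots Z_{i_m}$. We also put $[b]_m=\|b\|_{L^\infty}+\|\na b\|_{H^m}$.

\begin{lemma}\label{lem:garding}
Write $\cN=\cN_{m,\alpha}$, and let $\phi\in H^m_\alpha$.
\begin{enumerate}
\item $c\,\cN(\phi,\phi)\le\|\na\phi\|_{m-1,\alpha}^2\le C\big(\cN(\phi,\phi)+\|\na\phi\|_{0,\alpha}^2\big)$.
\item If $w$ satisfies \eqref{BC}, $\na w\in H^m_\alpha$ and $-Lw+\na\phi=g$, then
\[
c\big(\|\na\phi\|_{m-1,\alpha}^2+\|\na w\|_{m,\alpha}^2\big)\le\cN(\phi,\dv w)+C\big(\|g\|_{m-1,\alpha}^2+\|\na w\|_{0,\alpha}^2\big).
\]
\item Let $\phi\in C([0,T];H^m_\alpha)$ solve $\phi_t+b\cdot\na\phi=f\in L^1(0,T;H^m_\alpha)$, where $b\cdot n=0$ on $\pa\Om$ and $[b]_m\in L^1(0,T)$. Then
\[
\frac12\frac d{dt}\cN(\phi,\phi)\le\cN(\phi,f)+C[b]_m\|\na\phi\|_{m-1,\alpha}^2 .
\]
\end{enumerate}
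\end{lemma}

\begin{proof}
(1) The first inequality is clear. For the second, we localize $\phi$ minus a local mean. In the interior, use the ellipticity of $\Delta^{m/2}$. Near the boundary, use normal coordinates, in which the tangential derivatives $\na_\tau$ are smooth combinations of the $Z_i$. The tangential Fourier transform and interpolation on the half-line give, for every $\theta>0$,
\[
\|\na_\tau^i\pa_n^{m-i}f\|\le\theta\|\pa_n^mf\|+C_\theta\|\na_\tau^mf\|,\qquad 1\le i\le m .
\]
The coefficient of $\pa_n^m$ in $\Delta^{m/2}$ is one. Hence $\|\na^mf\|\le C(\|\Delta^{m/2}f\|+\|\na_\tau^mf\|+\|f\|_{H^{m-1}})$. Summation and interpolation prove (1).

(2) Write $\omega=\omega_\alpha$, and set
\[
\mathfrak h=\|\na\phi\|_{m-1,\alpha}+\|\na w\|_{m,\alpha},\qquad \mathfrak l=\|\na w\|_{m-1,\alpha}+\|g\|_{m-1,\alpha}.
\]
The equation gives $\|\na\phi\|_{m-2,\alpha}\le C\mathfrak l$. We claim that, for every $P$,
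\begin{equation}\label{claimP}
\int\omega^2P\phi\,P\dv w\ge c\|P\phi\|_{0,\alpha}^2-C\mathfrak l(\mathfrak h+\mathfrak l).
\end{equation}
For $P=\Delta^{m/2}$ this follows from $\nu P\dv w=P\phi-\Delta^{m/2-1}\dv g$.

Now let $P$ be a product of tangent fields. For such a field $Z$, the bracket $\mathcal L_Z\zeta=Z\cdot\na\zeta-\zeta\cdot\na Z$ preserves admissibility. Let $(w^i,\phi^i)$ be obtained from $(w,\phi)$ by applying $(\mathcal L_Z,Z)$ for the first $i$ factors of $P$, counted from the right. Since $e_j\cdot\na Z=0$ for $s\ge1$, an undifferentiated $w$ enters there only through $w^\circ$. Lemma \ref{lem:korn}(1) thus gives
\begin{equation}\label{wi}
\|w^i\|_{m-i,\alpha}\le C\mathfrak l\quad(1\le i\le m),\qquad \|w^m\|_{1,\alpha}\le C\mathfrak h,\qquad \|\dv w^m-P\dv w\|_{0,\alpha}\le C\mathfrak l .
\end{equation}

For smooth admissible $\zeta$ with bounded support, let $\cB[v,q](\zeta)=B(v,\zeta)-\int q\dv\zeta$. Say that a functional has \emph{order $k$} if it equals
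\[
\int F_0\cdot\zeta+F_1:\na\zeta,\qquad\text{with}\quad\|F_0\|_{\max\{k-1,0\},\alpha}+\|F_1\|_{k,\alpha}\le C\mathfrak l .
\]
Thus $\cB[w,\phi]$ has order $m$. Integration by parts along $Z$ creates no boundary term. Therefore, composition with $\mathcal L_Z$ turns a functional of order $k\ge1$ into one of order $k-1$. For the same reason,
\[
\cB[\mathcal L_Zv,Zq](\zeta)+\cB[v,q](\mathcal L_Z\zeta)=\int\big(J_0\cdot\zeta+J_1:\na\zeta\big)-\int(\dv Z)\,\na q\cdot\zeta ,
\]
where $J_0,J_1$ are linear in $\na v$ and $(v\cdot\na)\na Z$, with coefficients bounded together with their derivatives. For $(v,q)=(w^i,\phi^i)$, the right-hand side has order $m-i-1$; when $i=m-1$, one first integrates the last term by parts. By induction, $\cB[w^m,P\phi]$ has order zero. By density,
\begin{equation}\label{order0}
\Big|B(w^m,\zeta)-\int P\phi\,\dv\zeta\Big|\le C\mathfrak l\,\|\zeta\|_{1,-\alpha}\qquad\text{for all admissible }\zeta\in H^1_{-\alpha}.
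\end{equation}

Taking $\zeta=\omega^2w^m$ and using \eqref{wi}, we find
\[
\int\omega^2P\phi\,P\dv w\ge c\|S(\na w^m)\|_{0,\alpha}^2-C\mathfrak h\mathfrak l .
\]
Next we use the Ne\v cas inequality $\|f\|\le C(\|\na f\|_{H^{-1}}+\|f\|_{H^{-1}})$. It holds on bounded Lipschitz domains \cite[Section IV.1]{BF}, and hence on $\Om$ by a partition of unity. Take $f=\omega P\phi$. Moving one factor of $P$ onto the test function shows that $f$ and $(\na\omega)P\phi$ have $H^{-1}$-norm at most $C\mathfrak l$. Then \eqref{order0}, with $\zeta\in\omega H_0^1$, gives
\[
\|P\phi\|_{0,\alpha}\le C\big(\|S(\na w^m)\|_{0,\alpha}+\mathfrak l\big).
\]
This proves \eqref{claimP}.

By (1) and Lemma \ref{lem:korn}(4), $\mathfrak h^2\le C(\cN(\phi,\phi)+\mathfrak l^2)$. Summing \eqref{claimP}, we get $c\mathfrak h^2\le\cN(\phi,\dv w)+C\mathfrak l^2$. We conclude with $\|\na w\|_{m-1,\alpha}\le\theta\mathfrak h+C_\theta\|\na w\|_{0,\alpha}$.

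(3) We have $(\pa_t+b\cdot\na)P\phi=Pf+[b\cdot\na,P]\phi$. The commutator consists of terms $\na^ib\,\na^k\phi$ with $1\le k\le m$ and $i+k\le m+1$. Its $L^2_\alpha$-norm is at most $C[b]_m\|\na\phi\|_{m-1,\alpha}$; for $i=m$ use $H^1\subset L^4$. Apply the $L^2$ identity for transport by a Lipschitz field tangent to the boundary.
\end{proof}

\section{A priori estimate and proof of the main theorems}\label{sec:3}

\subsection{Local existence of solutions}
Let $V=\dot V_0\cap L^2$, with the $H^1$-norm. The following is proved in Appendix \ref{app:A}.

\begin{proposition}\label{prop:local}
There are $\e_1,T_0>0$ such that, if $U_0$ satisfies \eqref{BC} and
\[
\|U_0-O\|_{L^\infty}+\|\na U_0\|_{H^1}\le\e_1,
\]
then \eqref{NS}--\eqref{BC} has a unique solution on $[0,T_0]$ in the class \eqref{class}. It also satisfies $u_{tt}\in L^2(0,T_0;V')$.
\end{proposition}

\subsection{Construction of the ansatz, the weight and the shifts}
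We treat both theorems at once. Fix a stationary flow $U^r$. In each outlet fix a wave with left state $U_j^*(r)$ and strength $\delta_j=|u_j^*-u_j^+|$. For $j\in\cR$ it is a 2-rarefaction, possibly trivial. For $j\in\cS$ it is a shock, either outgoing $(\kappa_j=1)$ or incoming $(\kappa_j=-1)$. Let $\delta>0$ satisfy
\[
|r|+\sum_j\delta_j\le\delta .
\]

For $j\in\cS$ put $\xi_j(t)=\sigma_jt+X_j(t)$. From now on the profile $\tU_j$ and the function $y_j$ of Lemma \ref{lem:shock} are evaluated at $s-\xi_j(t)$. For $j\in\cR$, let $\tU_j$ be the wave of Lemma \ref{lem:rare}, and put $\xi_j(t)=t/2$. Define
\begin{equation}\label{ansatz}
\bU=(\br,\bu)=U^r+\sum_j\chi_j(\tU_j-U_j^*),\qquad W=(\phi,w)=U-\bU .
\end{equation}
An axial field depending only on $s$ satisfies the slip conditions. Hence $\bu$ and $w$ satisfy \eqref{BC} exactly.

The weight and the shifts are given by
\begin{equation}\label{shift}
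a=1+\sum_{j\in\cS}\kappa_j\sqrt{\delta_j}\,\chi_jy_j,\qquad \dot X_j=2\Lambda\int_1^\infty y_j'\,\av w\,ds,
\end{equation}
where $\av w$ is taken in $\Om_j$ and $X_j(0)\ge1$ is prescribed. For a given solution $U$, the right-hand side of the equation for $X_j$ is bounded, continuous in $t$, and Lipschitz in $X_j$. So $X_j$ exists as long as $U$ does, and
\begin{equation}\label{Xbound}
|\dot X_j|\le C\min\{\|w\|_{L^\infty},\|w\|\}.
\end{equation}

\subsection{A priori estimates}
Define
\begin{gather*}
G_0=\int_\Om e^{-\alpha_0s}|W|^2,\qquad G_j=\int_{\Om_j}|\pa_s\tu_j|\,|W|^2\quad(1\le j\le N),\\
\cD_0=\|\na w\|^2+\sum_{j=1}^NG_j+\sum_{j\in\cS}\delta_j|\dot X_j|^2,\qquad
\cD=\cD_0+G_0+\|\na\phi\|_{H^1}^2+\|\na w\|_{H^2}^2+\|w_t\|_{H^1}^2 .
\end{gather*}

\begin{proposition}\label{prop:main}
There are $\e,\delta_*,c,C_0>0$ such that the following is true for $\delta\le\delta_*$. Let $U$ be a solution on $[0,T]$ with the regularity of Proposition \ref{prop:local}. Suppose that, on $[0,T]$,
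\begin{equation}\label{apriori}
\|W(t)\|_{H^2}\le\e,\qquad \xi_j(t)\ge1\quad(j\in\cS).
\end{equation}
Then $\kappa_j\dot\xi_j\ge\frac12$ for $j\in\cS$, and
\begin{equation}\label{mainest}
\sup_{[0,T]}\|W\|_{H^2}^2+\int_0^T\cD\,dt\le C_0\big(\|W(0)\|_{H^2}^2+\Theta_T\big),
\end{equation}
where
\[
\Theta_T=\sum_{j\in\cS}\sqrt{\delta_j}\,\exp\Big(-c\delta_j\min_{[0,T]}\xi_j\Big)+\sum_{j\in\cR}\delta_j^{1/3}.
\]
\end{proposition}

\subsection{Proof of Theorem \ref{thm:riemann} and Theorem \ref{thm:incident}}
Both theorems follow from Propositions \ref{prop:steady}, \ref{prop:local} and \ref{prop:main} by continuation. For the incident shock, Proposition \ref{prop:main} is used twice: before the collision with an incoming shock, and after it with outgoing waves. The details are in Appendices \ref{app:A} and \ref{app:B}.

\section{Relative entropy estimates}\label{sec:4}

In this section and the next we assume \eqref{apriori}, with $\e$ and $\delta$ small. By \eqref{shock1} and \eqref{Xbound}, $\frac12\le\kappa_j\dot\xi_j\le2$. Put
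\[
\vartheta=\e+\delta^{1/4},\qquad \iota(t)=\sum_{j=1}^N\delta_je^{-c\delta_j\xi_j(t)},\qquad
\cE=\vartheta\cD+\delta^{-1/2}\iota^2+\sum_{j\in\cR}\min\{\delta_j,t^{-1}\}^{4/3},
\]
with $c$ as in \eqref{shock2}. Every error term will be bounded by $C\cE$. Since $|\dot\xi_j|\ge\frac12$,
\begin{equation}\label{intE}
\int_0^T\cE\,dt\le\vartheta\int_0^T\cD\,dt+C\Theta_T .
\end{equation}
Let $h'(\rho)=p'(\rho)/\rho$, $\pi=p(\rho)-p(\br)$ and $p(\rho|\br)=\pi-p'(\br)\phi$. The relative entropy is
\[
\eta=\tfrac12\rho|w|^2+\Pi,\qquad \Pi=\int_{\br}^\rho\big(h(z)-h(\br)\big)\,dz ,
\]
and it is comparable to $|W|^2$. This section proves the following estimate.

\begin{lemma}\label{lem:L2}
$\displaystyle\frac d{dt}\int_\Om a\eta+c\,\cD_0\le C\cE$.
\end{lemma}

\subsection{Estimates on the error terms}
Proposition \ref{prop:steady} and Lemmas \ref{lem:shock}--\ref{lem:rare} give $\|\na\bU\|_{H^2}\le C\delta$ and
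\begin{equation}\label{Ubar}
|\na\bU|+|\na^2\bU|+|\na^3(\bU-U^r)|+\sum_{k=0}^2|\na^k\bU_t|\le C\delta e^{-\alpha_0s}+C\sum_j\mathbf 1_{\Om_j}|\pa_s\tu_j|\le C\delta .
\end{equation}
Write \eqref{NS} as $U_t+\mathcal F(U)=0$, where
\[
\mathcal F(U)=\big(\dv(\rho u),\ u\cdot\na u+\na h(\rho)-Lu/\rho\big).
\]
The residual $R=(R_1,R_2)=\bU_t+\mathcal F(\bU)$ equals
\begin{equation}\label{residual}
R=-\sum_{j\in\cS}\dot X_j\chi_j\tU_j'-\sum_{j\in\cR}\chi_j\Big(0,\ \frac{\nu\,\pa_s^2\tu_j}{\tr_j}e_j\Big)+E .
\end{equation}
Here $E=0$ in $\Om_0$. In $\Om_j$, with $Y=U^r-U_j^*$ and $\Psi=\tU_j-U_j^*$,
\[
E=\mathcal F(U_j^*+Y+\chi_j\Psi)-\mathcal F(U_j^*+Y)-\chi_j\mathcal F(U_j^*+\Psi).
\]

\begin{lemma}\label{lem:errors}
We have
\begin{gather}
\sum_{k=1}^3\big\||W|\,|\na^k\bU|\big\|^2+\sum_{k=0}^2\big\||W|\,|\na^k\bU_t|\big\|^2\le C\cE,\label{err1}\\
\|R_1\|_{H^2}^2+\|R_2\|_{H^1}^2+\|\pa_tR_2\|^2\le C\cE,\label{err2}\\
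\int_\Om|E||W|+\sum_{j\in\cR}\int_{\Om_j}|\pa_s^2\tu_j||W|\le C\cE,\label{err3}\\
\|R_2\|^2\le C\big(\|W\|^2+\Theta_T\big).\label{err4}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{steadybound} and $H^1\subset L^4$, we have $\||W||\na^3U^r|\|^2\le C\delta^2(G_0+\|\na W\|^2)$. The other terms of \eqref{err1} are at most $C\delta\sum_{j\ge0}G_j$, by \eqref{Ubar}.

The expression $E$ vanishes when $\Psi$ vanishes. For $s\ge1$ it also vanishes when $Y$ does. Thus every term of $\na^kE_1$ $(k\le2)$, of $\na^kE_2$ $(k\le1)$ and of $\pa_tE_2$ is bounded by
\[
C\sum_{i\le3}|\pa_s^i\Psi|\,\Big(\mathbf 1_K+\sum_{i\le3}|\na^iY|\Big).
\]
Here we used that $|\pa_t\pa_s^k\Psi|\le C|\pa_s\tu_j|$ for $k\le2$. Lemmas \ref{lem:shock} and \ref{lem:rare} give
\[
\sum_{i\le3}|\pa_s^i\Psi|\le C\delta_j\min\{1,e^{c\delta_j(s-\xi_j)}\}\le Ce^{\alpha_0s/2}\,\iota .
\]
By \eqref{steadybound}, it follows that
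\begin{equation}\label{Ebound}
\|E_1\|_{2,\alpha_0/2}+\|E_2\|_{1,\alpha_0/2}+\|\pa_tE_2\|_{0,\alpha_0/2}\le C\iota .
\end{equation}

For a shock, $\|\tU_j'\|_{H^2}^2\le C\delta_j^3$. Differentiating \eqref{shift}, as in \cite{KKL}, and using $|y_j''|\le C|\tu_j'|$, we get
\[
|\ddot X_j|\le C\big(\|w_t\|+G_j^{1/2}\big).
\]
These bounds, Lemma \ref{lem:rare}, \eqref{Ebound} and \eqref{Xbound} give \eqref{err2} and \eqref{err4}. Finally,
\[
\int|E||W|\le C\iota G_0^{1/2}\le C\delta^{1/2}G_0+C\delta^{-1/2}\iota^2 .
\]
Since $\sup_s\|W(s,\cdot)\|_{L^2(\Sigma_j)}^2\le2\|W\|\|\na W\|$, we also have
\[
\int_{\Om_j}|\pa_s^2\tu_j||W|\le C\|\pa_s^2\tu_j\|_{L^1}\big(\e\|\na W\|\big)^{1/2}\le C\e^2\|\na W\|^2+C\|\pa_s^2\tu_j\|_{L^1}^{4/3}.
\]
This proves \eqref{err3}.
\end{proof}

\subsection{Weighted relative entropy estimate}
The perturbation satisfies
\begin{align}
&\phi_t+\dv(\rho w+\phi\bu)=-R_1,\label{pert1}\\
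&\rho(w_t+u\cdot\na w)+\rho\,w\cdot\na\bu+\rho\na\big(h(\rho)-h(\br)\big)=Lw-\frac\phi\br L\bu-\rho R_2 .\label{pert2}
\end{align}
From the two continuity equations and the identity $\rho(h(\rho)-h(\br))-\Pi=\pi$,
\[
\Pi_t+\dv(\bu\,\Pi)=-\big(h(\rho)-h(\br)\big)\dv(\rho w)-p(\rho|\br)\dv\bu-h'(\br)\phi R_1 .
\]
Add the product of \eqref{pert2} with $w$, multiply by $a$, and integrate. The flux $u\eta+\pi w-S(\na w)w$ has zero normal component by \eqref{BC}. We obtain
\begin{equation}\label{identity}
\begin{aligned}
\frac d{dt}\int a\eta+\int aS(\na w):\na w={}&\int\big[a_t\eta+\na a\cdot(u\eta+\pi w)\big]-\int\na a\cdot S(\na w)w\\
&-\int a\big[\rho\,(w\cdot\na\bu)\cdot w+p(\rho|\br)\dv\bu\big]\\
&-\int a\frac\phi\br\,w\cdot L\bu-\int a\big[h'(\br)\phi R_1+\rho w\cdot R_2\big].
\end{aligned}
\end{equation}
The following contributions are bounded by $C\cE$.
\begin{itemize}
\item Those of $E$, and those of $\pa_s^2\tu_j$ for $j\in\cR$, by \eqref{err3}.
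\item Those of the derivatives of $U^r$, which are at most $C\delta G_0$.
\item The remaining integrals over $K$ on the right-hand side. There $|a_t|+|\na a|\le C\sqrt\delta$, and the shift terms are at most $C\delta_j^2|\dot X_j|G_0^{1/2}$.
\item The term $\int(a-1)S(\na w):\na w$.
\item For $j\in\cS$ and $s>1$, the term with $\tu_j''$, which is at most $C\delta_jG_j$, and the term $\na a\cdot S(\na w)w$, which is at most $C\sqrt{\delta_j}\,G_j^{1/2}\|\na w\|$.
\end{itemize}

Let $\Om_j'=\Om_j\cap\{s>1\}$. For $j\in\cR$, the convexity of $p$ and the bound $\|w_\perp\|_{L^2(\Om_j)}\le C\|\na w\|$ give
\[
-\int_{\Om_j'}\pa_s\tu_j\,\big(\rho w_1^2+p(\rho|\br)\big)\le-cG_j+C\cE .
\]
Consequently,
\begin{equation}\label{reduced}
\frac d{dt}\int a\eta+B(w,w)+c\sum_{j\in\cR}G_j\le\sum_{j\in\cS}\big(I_1^j+I_2^j+I_3^j\big)+C\cE,
\end{equation}
where
\begin{align*}
I_1^j&=\kappa_j\sqrt{\delta_j}\int_{\Om_j'}y_j'\big[(u_1-\sigma_j)\eta+\pi w_1\big],\qquad
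I_2^j=\delta_j\int_{\Om_j'}ay_j'\big(\rho w_1^2+p(\rho|\br)\big),\\
I_3^j&=\dot X_j\Big[\int_{\Om_j'}a\big(h'(\br)\tr_j'\phi+\rho\tu_j'w_1\big)-\kappa_j\sqrt{\delta_j}\int_{\Om_j'}y_j'\eta\Big].
\end{align*}

\subsection{Proof of Lemma \ref{lem:L2}}
Fix $j\in\cS$, and omit the index from $y,\kappa,\sigma$ and $I_k$. Integrals without a differential are over $\Om_j'$. For fixed $t$, we use $y$ as a variable in place of $s\in(1,\infty)$. Its range is $(y_0,1)$, and $y_0\le\frac12$ because $\xi_j\ge1$. Put
\[
f(y)=\av w(s),\qquad c_*=\sqrt{p'(\rho_j^*)},\qquad v=w_1-\frac{\kappa c_*}{\rho_j^*}\phi,\qquad \cZ=\sqrt{\delta_j}\int y'v^2 .
\]
Then $\dot X_j=2\Lambda\int_{y_0}^1f\,dy$. By Lemma \ref{lem:korn}(1) and $y'\le C\delta_j$,
\begin{equation}\label{split}
|W|\le C\big(|\av w|+|v|+|w^\circ|\big),\qquad \sqrt{\delta_j}\int y'|w^\circ|^2\le C\cE .
\end{equation}

\noindent$\bullet$ (Estimate of $I_1$): In $\Om_j'$ we have $|\bU-U_j^*|\le C(\delta_j+\delta e^{-\alpha_0s})$. A Taylor expansion and \eqref{shock1} give
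\[
\kappa\big[(u_1-\sigma)\eta+\pi w_1\big]=-\frac{c_*\rho_j^*}2\big(v^2+|w_\perp|^2\big)+O\big((\delta_j+\delta e^{-\alpha_0s}+|W|)\,|W|^2\big).
\]
The first two errors contribute at most $C\sqrt{\delta_j}G_j+C\delta G_0$. For the cubic one, note that
\[
\|\av w\|_{L^\infty}^2\le C\e\|\na w\|,\qquad \sqrt{\delta_j}\int y'|\av w|\le CG_j^{1/2}.
\]
Together with \eqref{split}, this gives
\[
\sqrt{\delta_j}\int y'|W|^3\le C\e\|\na w\|G_j^{1/2}+C\e\cZ+C\cE .
\]
Therefore
\begin{equation}\label{I1}
I_1\le-\tfrac14\cZ+C\cE .
\end{equation}

\noindent$\bullet$ (Estimate of $I_2$): Since $\kappa\phi=w_1-v+O(\delta|W|)$ and $1+\frac12p''(1)=\Lambda$,
\[
a\big(\rho w_1^2+p(\rho|\br)\big)=\Lambda w_1^2+O\big(|v||W|+\vartheta|W|^2\big).
\]
We have $\delta_j\int y'|v||W|\le\delta_j^{1/4}\cZ^{1/2}G_j^{1/2}$ and $\int_{\Sigma_j}w_1^2\,dx'\le A_j\av w^2+\int_{\Sigma_j}|w^\circ|^2dx'$. Hence
\begin{equation}\label{I2}
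I_2\le\Lambda A_j\delta_j\int_{y_0}^1f^2\,dy+\tfrac1{16}\cZ+C\cE .
\end{equation}

\noindent$\bullet$ (Estimate of $I_3$): By \eqref{shock1}, the bracket in $I_3$ equals $-2A_j\delta_j\int_{y_0}^1f\,dy+J$, where
\[
|J|\le C\delta_j\int y'\big(|v|+\vartheta|W|\big)+C\sqrt{\delta_j}\int y'|W|^2 .
\]
The last integral is bounded both by $G_j/\delta_j$ and by $C\delta_j\e^2$, hence by $C\e G_j^{1/2}$. Thus
\[
|J|\le C\sqrt{\delta_j}\,\big(\delta_j^{1/4}\cZ^{1/2}+\vartheta G_j^{1/2}\big),
\]
and Young's inequality gives
\begin{equation}\label{I3}
I_3\le-4\Lambda A_j\delta_j\Big(\int_{y_0}^1f\,dy\Big)^2+\tfrac1{16}\cZ+C\cE .
\end{equation}

\noindent$\bullet$ (Estimate of the dissipation): Let $D_j=\int_{\Om_j'}S(\na w):\na w$. By Lemma \ref{lem:korn}(2) and \eqref{shock1},
\[
D_j\ge A_j\int_{y_0}^1\nu y'\,|f'(y)|^2\,dy\ge(\Lambda-C\delta)A_j\delta_j\int_{y_0}^1(y-y_0)(1-y)|f'(y)|^2\,dy .
\]
Lemma \ref{lem:poincare} and $y_0\le\frac12$ yield
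\begin{equation}\label{Dj}
D_j\ge2\Lambda A_j\delta_j\Big[\int_{y_0}^1f^2\,dy-2\Big(\int_{y_0}^1f\,dy\Big)^2\Big]-C\cE .
\end{equation}

Combining \eqref{I1}--\eqref{Dj}, and then using \eqref{split}, we find
\begin{align*}
I_1+I_2+I_3-\tfrac34D_j&\le-\tfrac18\cZ-\Lambda A_j\delta_j\Big[\frac12\int_{y_0}^1f^2\,dy+\Big(\int_{y_0}^1f\,dy\Big)^2\Big]+C\cE\\
&\le-c\big(G_j+\delta_j|\dot X_j|^2\big)+C\cE .
\end{align*}
Insert this in \eqref{reduced}. At least $\frac14B(w,w)\ge c\|\na w\|^2$ remains on the left-hand side, and Lemma \ref{lem:L2} follows.\qed

\section{$H^2$-perturbation and local energy estimates}\label{sec:5}

We now bound the terms of $\cD$ that are missing from $\cD_0$. Rewrite \eqref{pert1}--\eqref{pert2} as
\begin{equation}\label{pert}
\phi_t+u\cdot\na\phi+\dv w=f_0,\qquad \rho w_t-Lw+\na\pi=g_0,
\end{equation}
where
\begin{align*}
f_0&=(1-\rho)\dv w-w\cdot\na\br-\phi\dv\bu-R_1,\\
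g_0&=-\rho u\cdot\na w-\rho w\cdot\na\bu+\frac\phi\br\big(\na p(\br)-L\bu\big)-\rho R_2 .
\end{align*}
By \eqref{apriori} and \eqref{NS},
\begin{equation}\label{smallU}
\|U-O\|_{L^\infty}+\|\na U\|_{H^1}+\|\rho_t\|_{H^1}+\|u_t\|\le C\vartheta .
\end{equation}
We claim that
\begin{equation}\label{sources}
\|f_0\|_{H^2}^2+\|g_0\|_{H^1}^2+\|\pa_tg_0\|^2+\|\na(\pi-\phi)\|_{H^1}^2\le C\cE
\end{equation}
and
\begin{equation}\label{phit}
\|\phi_t\|^2+\|\pi_t\|^2\le C\|\na w\|^2+C\cE,\qquad \|\na\phi_t\|^2\le C(\cD+\cE).
\end{equation}
To see this, write $\na(\pi-\phi)=(p'(\rho)-1)\na\phi+(p'(\rho)-p'(\br))\na\br$, and expand by the Leibniz rule. Terms containing $R$ are covered by \eqref{err2} and \eqref{smallU}. Terms in which $W$ is not differentiated are covered by \eqref{err1}. Each of the other terms is a derivative of $W$ times a factor that is small by \eqref{Ubar} or \eqref{smallU}, and is estimated with $H^2\subset L^\infty$ and $H^1\subset L^4$. The two of highest order are
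\[
\|(1-\rho)\dv w\|_{H^2}\le C\vartheta\|\na w\|_{H^2},\qquad \|\pa_t(\rho u\cdot\na w)\|\le C\vartheta\big(\|\na w\|_{L^\infty}+\|\na w_t\|\big).
\]
One first bounds $f_0$, then obtains \eqref{phit} from \eqref{pert} and \eqref{err1}, and finally uses \eqref{phit} for the terms of $\pa_tg_0$ that contain $\phi_t$.

\subsection{Estimate of the time derivative}
\begin{lemma}\label{lem:time}
Let $\mathcal H=\frac12\int\rho|w_t|^2+\frac12B(w,w)-\int\pi\dv w$. Then
\[
\frac d{dt}\mathcal H+c\|w_t\|_{H^1}^2\le C(\cD_0+\cE).
\]
\end{lemma}

\begin{proof}
We have $w_t\in L^2(0,T;V)\cap H^1(0,T;V')$. Test the second equation of \eqref{pert}, and also its time derivative, with $w_t$. The sum of the two identities is
\[
\frac d{dt}\mathcal H+\int\rho|w_t|^2+B(w_t,w_t)=\int\pi_t\,(\dv w_t-\dv w)+\int(g_0+\pa_tg_0)\cdot w_t-\frac12\int\rho_t|w_t|^2 .
\]
The last term is at most $C\vartheta\|w_t\|_{H^1}^2$. Use Lemma \ref{lem:korn}(1), \eqref{sources}, \eqref{phit} and Young's inequality.
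\end{proof}

\subsection{Estimate of the space derivatives}
\begin{lemma}\label{lem:space}
With $\cN=\cN_{2,0}$,
\[
\frac d{dt}\cN(\phi,\phi)+c\big(\|\na\phi\|_{H^1}^2+\|\na w\|_{H^2}^2\big)\le C\big(\cD_0+\|w_t\|_{H^1}^2+\cE\big).
\]
\end{lemma}

\begin{proof}
We have $[u]_2\le C\vartheta+\|\na w\|_{H^2}$ and $\|\na\phi\|_{H^1}\le\e$. Hence $[u]_2\|\na\phi\|_{H^1}^2\le C\cE$, and Lemma \ref{lem:garding}(3) gives
\[
\frac12\frac d{dt}\cN(\phi,\phi)+\cN(\phi,\dv w)\le C\|\na\phi\|_{H^1}\|f_0\|_{H^2}+C\cE .
\]
Apply Lemma \ref{lem:garding}(2) with $g=g_0-\rho w_t-\na(\pi-\phi)$, and use \eqref{sources}.
\end{proof}

\subsection{Local energy estimate at the junction}
\begin{lemma}\label{lem:local}
Let $\psi=\phi/\br$ and $\mathcal M=\int_{\Om_1}\chi\,\psi w_1$. Then $|\mathcal M|\le C\|W\|^2$, and
\[
-\frac d{dt}\mathcal M+cG_0\le C\big(\cD_0+\|\na\phi\|^2+\cE\big).
\]
\end{lemma}

\begin{proof}
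Let $D_t=\pa_t+u\cdot\na$. Since $1+\psi=\rho/\br$, the continuity equations give
\[
D_t\psi=-(1+\psi)\Big(\dv w+\frac{w\cdot\na\br+R_1}{\br}\Big).
\]
Combine this with \eqref{pert2}. The cubic term $\psi w_1\dv w$ cancels, and
\[
(\psi w_1)_t+\dv(u\,\psi w_1)=-w_1\dv w-\psi\,\pa_s\big(h(\rho)-h(\br)\big)+\frac\psi\rho(Lw)_1+\mathfrak r,
\]
where $|\mathfrak r|\le C(|\na\bU|+|\na^2\bu|)|W|^2+C|R||W|$. By \eqref{Ubar}, \eqref{err3} and the bound
\[
|\dot X_j|\int_{\Om_j}|\tu_j'||W|\le C\sqrt{\delta_j}\,|\dot X_j|G_j^{1/2},
\]
we have $\int_{\Om_1}|\mathfrak r|\le C(\cD_0+\cE)$. We multiply by $\chi$ and integrate over $\Om_1$, treating the three main terms in turn.

First, $w_\perp\cdot n=0$ and $\|w_\perp\|_{L^2(\Om_1)}\le C\|\na w\|$. Therefore
\[
-\int\chi w_1\dv w=\frac12\int\chi'w_1^2+\int\chi\,w_\perp\cdot\na_{x'}w_1\ge-C\|\na w\|^2 .
\]
Second, let $H=\int_0^\psi z\,\br\,h'(\br(1+z))\,dz$, so that $H\ge\frac13\psi^2$. Then
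\[
\psi\,\pa_s\big(h(\rho)-h(\br)\big)=\pa_sH+O(|\na\br|\psi^2),
\]
and the contribution of the pressure is at least $\frac13\int\chi'\psi^2-C(\cD_0+\cE)$. Third, $(S(\na w)n)\cdot e_1=0$ on the wall. An integration by parts and \eqref{err1} give
\[
\Big|\int\chi\frac\psi\rho(Lw)_1\Big|\le\frac1{12}\int\chi'\psi^2+C\big(\|\na W\|^2+\cE\big).
\]
The transport term $\int\chi'u_1\psi w_1$ is $O(\vartheta G_0)$. Altogether,
\[
\frac d{dt}\mathcal M\ge\frac14\int_{\Om_1}\chi'\psi^2-C\big(\cD_0+\|\na\phi\|^2+\cE\big).
\]
Finally, Poincar\'e's inequality on the connected set $K$, Lemma \ref{lem:korn}(1) and \eqref{hardy} yield
\[
G_0\le C\int_{\Om_1}\chi'\phi^2+C\|\na W\|^2 .\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}
Let $\mathcal Q=\|W(0)\|_{H^2}^2+\Theta_T+\vartheta\int_0^T\cD\,dt$, which is finite. Lemma \ref{lem:L2} and \eqref{intE} give
\[
\sup_{[0,T]}\|W\|^2+\int_0^T\cD_0\,dt\le C\mathcal Q .
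\]
By \eqref{err4}, $\|g_0\|^2\le C(\|W\|_{H^1}^2+\Theta_T)$. In particular, \eqref{pert} gives $\|w_t(0)\|^2\le C\mathcal Q$. Integrate Lemmas \ref{lem:time}, \ref{lem:space} and \ref{lem:local}, in this order, and use Lemma \ref{lem:garding}(1). We obtain
\[
\sup_{[0,T]}\big(\|w_t\|^2+\|\na w\|^2+\|\phi\|_{H^2}^2\big)+\int_0^T\cD\,dt\le C\mathcal Q .
\]
Lemma \ref{lem:korn}(4), applied to \eqref{pert}, then gives $\sup\|\na^2w\|^2\le C\mathcal Q$. The constants do not depend on $\e$, $\delta$ or $T$. For small $\e$ and $\delta_*$, the term $C\vartheta\int_0^T\cD\,dt$ is absorbed, and \eqref{mainest} follows.\qed

\section{Stationary flows through the junction}\label{sec:6}

We prove Proposition \ref{prop:steady}. As is customary for stationary compressible flow \cite{BdV}, the transport term of the continuity equation is kept in the linearized problem. We prescribe the pressures at infinity and seek the velocity in $\dot V_\alpha$, so that its limits are free.

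\subsection{The Lam\'e system with exponential weights}
For admissible $\zeta$, let $T_\alpha\zeta=\zeta$ in $\Om_0$ and
\[
T_\alpha\zeta=\omega_\alpha\zeta-e_j\int_0^s\omega_\alpha'\av\zeta\,ds'\qquad\text{in }\Om_j .
\]
This field is admissible. The operator $T_\alpha$ multiplies both $\zeta^\circ$ and $\pa_s\av\zeta$ by $\omega_\alpha$, so $T_\alpha T_{\alpha'}=T_{\alpha+\alpha'}$. Moreover, $\na T_\alpha\zeta=\omega_\alpha\na\zeta+\omega_\alpha'\,\zeta^\circ\otimes e_j$. By Lemma \ref{lem:korn}(1), on every cell $Q$,
\begin{equation}\label{T}
\|\na T_\alpha\zeta-\omega_\alpha\na\zeta\|_{L^2(Q)}\le C|\alpha|\,\|\omega_\alpha\na\zeta\|_{L^2(Q)} .
\end{equation}
Hence, for small $\alpha>0$, the form $B(T_{-\alpha}\,\cdot\,,T_\alpha\,\cdot\,)$ is coercive on $\dot V_0$.

Let $\phi,g\in L^2_\alpha$. The Lax--Milgram theorem and \eqref{hardy} give a unique $u=\mathcal U[\phi,g]\in\dot V_\alpha$ such that
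\begin{equation}\label{lame}
B(u,\zeta)=\int\phi\dv\zeta+\int g\cdot\zeta\qquad\text{for all }\zeta\in\dot V_{-\alpha}.
\end{equation}
It satisfies $\|\na u\|_{0,\alpha}\le C\|\phi\|_{0,\alpha}+C_\alpha\|g\|_{0,\alpha}$. Define $\mathcal K\phi=\dv\mathcal U[\phi,0]$. By Lemma \ref{lem:korn}(4), $\mathcal K$ is bounded on $H^4_\alpha$.

Suppose that $g=0$. Take $\zeta=T_\alpha\zeta_0$ in \eqref{lame}, where $\dv\zeta_0=\omega_\alpha\phi$ as in Lemma \ref{lem:korn}(3). By \eqref{T},
\[
(1-C\alpha)\|\phi\|_{0,\alpha}\le C\|\na u\|_{0,\alpha}.
\]
Next take $\zeta=T_{2\alpha}u$. This gives $\int\omega_\alpha^2\phi\dv u\ge(c-C\alpha)\|\na u\|_{0,\alpha}^2$. These constants do not depend on $\alpha$. We may therefore fix $\alpha=\alpha_0>0$ so small that
\begin{equation}\label{accretive}
\int\omega_\alpha^2\,\phi\,\mathcal K\phi\ge c\|\phi\|_{0,\alpha}^2 .
\end{equation}

\subsection{The linearized problem}
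\begin{lemma}\label{lem:linear}
Let $b\cdot n=0$ on $\pa\Om$, with $[b]_4$ small. For $f\in H^4_\alpha$ and $g\in H^3_\alpha$, the problem
\[
\dv u+b\cdot\na\phi=f,\qquad u=\mathcal U[\phi,g]
\]
has a solution with
\begin{equation}\label{high}
\|\phi\|_{4,\alpha}+\|\na u\|_{4,\alpha}\le C\big(\|f\|_{4,\alpha}+\|g\|_{3,\alpha}\big).
\end{equation}
For $f,g\in L^2_\alpha$, every solution with $\phi\in H^1_\alpha$ satisfies
\begin{equation}\label{low}
\|\phi\|_{0,\alpha}+\|\na u\|_{0,\alpha}\le C\big(\|f\|_{0,\alpha}+\|g\|_{0,\alpha}\big).
\end{equation}
\end{lemma}

\begin{proof}
The problem reads $(b\cdot\na+\mathcal K)\phi=f-\dv\mathcal U[0,g]$. Pairing it with $\omega_\alpha^2\phi$ and using \eqref{accretive} gives \eqref{low}.

Transport by $b$ is a strongly continuous group on $H^4_\alpha$, and $\mathcal K$ is bounded there. So $-(b\cdot\na+\mathcal K)$ generates a semigroup. Let $\phi(\tau)$ be one of its orbits. By \eqref{accretive} and Lemma \ref{lem:garding}(2)--(3), applied with $w=\mathcal U[\phi,0]$,
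\[
\frac d{d\tau}\|\phi\|_{0,\alpha}^2\le-c\|\phi\|_{0,\alpha}^2,\qquad
\frac d{d\tau}\cN_{4,\alpha}(\phi,\phi)\le-c\|\na\phi\|_{3,\alpha}^2+C\|\phi\|_{0,\alpha}^2 .
\]
For large $C_1$, the quantity $\cN_{4,\alpha}(\phi,\phi)+C_1\|\phi\|_{0,\alpha}^2$ therefore decays exponentially. By Lemma \ref{lem:garding}(1), it is equivalent to $\|\phi\|_{4,\alpha}^2$. The integral of the semigroup over $\tau>0$ is thus a bounded inverse of $b\cdot\na+\mathcal K$ on $H^4_\alpha$. With Lemma \ref{lem:korn}(4), this proves \eqref{high}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:steady}}
For $u\in\dot V_\alpha$, the mean $\av u$ has a limit $\mathsf l_j(u)$ at the end of $\Om_j$. Integration from infinity and Lemma \ref{lem:korn}(1) give
\begin{equation}\label{limits}
\sum_j|\mathsf l_j(u)|+\Big\|u-\sum_j\mathsf l_j(u)\chi_je_j\Big\|_{0,\alpha}\le C\|\na u\|_{0,\alpha}.
\end{equation}
In particular, by the Sobolev inequality,
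\begin{equation}\label{product}
[u]_4\le C\|\na u\|_{4,\alpha},\qquad \|uF\|_{0,\alpha}\le C\|\na u\|_{0,\alpha}\|F\|_{2,\alpha}.
\end{equation}

Write $p(\rho)-p(1)=q=q_r+\phi$, where $q_r=\sum_jr_j\chi_j$. Then $\rho=(1+\gamma q)^{1/\gamma}$ and $\rho p'(\rho)=1+\gamma q$. A stationary solution is obtained from any fixed point of the map $(\phi,u)\mapsto(\hat\phi,\hat u)$ defined by
\[
\dv\hat u+u\cdot\na\hat\phi=-u\cdot\na q_r-\gamma q\dv u,\qquad \hat u=\mathcal U[\hat\phi,\,-\na q_r-\rho u\cdot\na u].
\]
Consider the ball $\|\phi\|_{4,\alpha}+\|\na u\|_{4,\alpha}\le M|r|$, with $u$ admissible. By \eqref{high} and \eqref{product}, the image has norm at most $C|r|+CM^2|r|^2$. So the ball is invariant for a fixed large $M$ and small $r$.

The ball is complete for the norm on the left of \eqref{low}, by weak compactness. Subtract the equations for two elements, and put the term $(u-u')\cdot\na\hat\phi'$ on the right-hand side. Then \eqref{low} and \eqref{product} show that the map has Lipschitz constant $C|r|$ in this norm. Its fixed point $(\phi^r,u^r)$ defines $U^r$. We set $u_j^*(r)=\mathsf l_j(u^r)$, and \eqref{steadybound} follows from \eqref{limits}.

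Let $(\phi_0^r,v^r)$ be the solution given by Lemma \ref{lem:linear} for $b=0$, $f=0$ and $g=-\na q_r$. It is linear in $r$, and $v^r$ is the Stokes flow with pressure $r_j$ at the end of $\Om_j$. The same subtraction, now for two values of $r$, gives
\[
\|\na(u^r-u^{r'}-v^{r-r'})\|_{0,\alpha}\le C(|r|+|r'|)\,|r-r'| .
\]
Define $\mathsf C$ by
\begin{equation}\label{defC}
r\cdot\mathsf Cr'=B(v^r,v^{r'}).
\end{equation}
This matrix is symmetric and nonnegative. Since $\dv v^{r'}=0$, the flux of $v^{r'}$ through a section of $\Om_j$ does not depend on $s$. Thus \eqref{lame} gives
\[
r\cdot\mathsf Cr'=-\int\na q_r\cdot v^{r'}=-\sum_jr_jA_j\,\mathsf l_j(v^{r'}),
\]
and \eqref{ohm} follows from \eqref{limits}. The fluxes add up to zero, so constant vectors lie in the kernel of $\mathsf C$. Conversely, if $\mathsf Cr=0$, then $v^r=0$. Hence $q_r+\phi_0^r$ is constant, and all the $r_j$ are equal.\qed

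\appendix

\section{Local and global existence}\label{app:A}

\subsection{Proof of Proposition \ref{prop:local}}
Let $T\le1$. Consider $u_t-Lu=g$ with \eqref{BC} and $u(0)=u_0$, where $g\in C([0,T];L^2)\cap L^2H^1$ and $g_t\in L^2V'$. Solve for $u_t$ by Lions' theorem for the form $B$ on $V$, with source $g_t$ and initial value $Lu_0+g(0)$. Then use Lemma \ref{lem:korn}(4). This gives
\begin{align*}
\|u\|_{\mathcal X}&:=\|u_t\|_{L^\infty L^2\cap L^2V}+\|u_{tt}\|_{L^2V'}+\|\na u\|_{L^\infty H^1\cap L^2H^2}\\
&\le C\big(\|\na u_0\|_{H^1}+\|g\|_{L^\infty L^2\cap L^2H^1}+\|g_t\|_{L^2V'}\big).
\end{align*}
Finiteness of $\|u\|_{\mathcal X}$ implies $u_t\in C([0,T];L^2)$ and $u-u_0\in C([0,T];H^2)$.

Given $u$ with $u(0)=u_0$ and $\|u\|_{\mathcal X}\le M\e_1\ll1$, solve the continuity equation along the flow of $u$. Then $\rho-\rho_0\in C([0,T];H^2)$, and
\[
\|\rho-1\|_{L^\infty}+\|\na\rho\|_{H^1}\le C(1+M\sqrt T)\e_1,\qquad \|\rho_t\|_{H^1}\le CM\e_1 .
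\]
Let $\hat u$ solve the linear problem with $g=(1-\rho)u_t-\rho u\cdot\na u-\na p(\rho)$. The function $1-\rho$ is a small multiplier on $V$, and hence on $V'$. Therefore
\[
\|\hat u\|_{\mathcal X}\le C(1+M\sqrt T)\e_1+CM^2\e_1^2\le M\e_1,
\]
if $M$ is large and then $T=T_0$ and $\e_1$ are small.

Measure differences of velocities in $\mathcal Y=H^1(0,T;L^2)\cap L^2H^2\cap L^\infty H^1$. The continuity equations give $\|\rho-\rho'\|_{L^\infty H^1}\le C\sqrt T\|u-u'\|_{\mathcal Y}$. Hence
\[
\|\hat u-\hat u'\|_{\mathcal Y}\le C\|g-g'\|_{L^2L^2}\le C(\sqrt T+M\e_1)\|u-u'\|_{\mathcal Y}.
\]
The ball is closed in this metric, so there is a fixed point. The same difference estimate, on short time intervals, gives uniqueness in the class \eqref{class}.\qed

\subsection{The Riemann problem}
Under the hypotheses of Theorem \ref{thm:riemann}, use the ansatz \eqref{ansatz} with the solution $r$ of \eqref{RP}, the outgoing waves \eqref{curve}, and $X_j(0)=1$. We may take $\delta=C\delta_0$. By \eqref{steadybound} and \eqref{shock2},
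\[
\|W(0)\|_{H^2}\le\e_0+\|\bU(0)-U_\infty\|_{H^2}\le\e_0+C\sqrt\delta .
\]
Decrease $\e$ and $\delta_*$ so that $\|W(t)\|_{H^2}\le\e$ implies the hypothesis of Proposition \ref{prop:local} for $U(t)$. While this bound holds, $\dot\xi_j\ge\frac12$, and so $\xi_j\ge1$. Proposition \ref{prop:main} then gives
\[
\|W(t)\|_{H^2}^2\le C\big(\e_0^2+\delta^{1/3}\big)\le\e^2/4,
\]
provided that $\e_0$ and $\delta_0$ are small. Since $W$ is continuous in $H^2$, the solution is global, and
\begin{equation}\label{global}
\sup_{t\ge0}\|W\|_{H^2}^2+\int_0^\infty(\cD+\cE)\,dt<\infty .
\end{equation}

\section{Long-time behavior}\label{app:B}

\subsection{The Riemann problem}
By \eqref{global} and \eqref{phit}, both $\|\na W\|$ and $\|\na W_t\|$ belong to $L^2(0,\infty)$. Hence $\|\na W\|^2\in W^{1,1}(0,\infty)$, and $\|\na W(t)\|\to0$. On every cell $Q$,
\[
\|W\|_{L^2(Q)}^2\le C\big(\|W\|\|\na W\|+\|\na W\|^2\big),\qquad \|W\|_{L^\infty(Q)}\le C\|W\|_{L^2(Q)}^{1-d/4}\|W\|_{H^2}^{d/4}.
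\]
Thus $\|W(t)\|_{L^\infty}\to0$, and $\dot X_j(t)\to0$ by \eqref{Xbound}. Lemma \ref{lem:rare} allows us to replace each smooth rarefaction by the centered one. This proves \eqref{limit} and Theorem \ref{thm:riemann}.\qed

\subsection{The incident shock problem}
First use the ansatz \eqref{ansatz} with $r=0$, so that $U^r=O$. In $\Om_1$ take the incoming shock $\tU^{\rm in}$, with $X_1(0)=\ell$. In the other outlets take the trivial wave. Then $\bU(t)=U^{\rm in}_{\xi(t)}$ with $\xi=\xi_1$, and $\delta=\delta_1$ is comparable to $\beta$.

While \eqref{apriori} holds, we have $\dot\xi\le-\frac12$ and $\Theta_t\le C\sqrt\beta\,e^{-c\beta\xi(t)}$. For small $\e_0'$ and $\beta_0$, the continuation argument of Appendix \ref{app:A} applies up to the finite time $T_*$ at which $\xi=1$. Estimate \eqref{mainest} is then assertion (1), with constants independent of $\ell$.

Let $U_\infty$ be formed from the states \eqref{incident}. By \eqref{shock2}, $\|U_1^{\rm in}-U_\infty\|_{H^2}\le C\sqrt\beta$. After decreasing $\e_0'$ and $\beta_0$, we obtain
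\[
\|U(T_*)-U_\infty\|_{H^2}\le C\big(\e_0'+\beta^{1/4}\big)\le\e_0 .
\]
Theorem \ref{thm:riemann} now applies from the time $T_*$. The change of the time origin adds constants to the shifts and does not affect the limit of the rarefactions. This proves global existence and (2).

Finally, $u_1^+=-\beta+O(\beta^2)$. For $N=2$, equation \eqref{RP} becomes
\[
A_1r_1+\frac{r_1-r_2}{\mathsf R}=2A_1\beta+O(\beta^2),\qquad A_2r_2-\frac{r_1-r_2}{\mathsf R}=O(\beta^2).
\]
The two pressure jumps are $r_1-\beta+O(\beta^2)$ and $r_2$. Solving the system gives \eqref{coeff}, and the type of each wave is read off from \eqref{curve}. Theorem \ref{thm:incident} is proved.\qed

\end{document}
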